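\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Beurling number systems with small M\"obius sums]{Well-behaved Beurling number systems with small M\"obius sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

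\begin{abstract}
A well-behaved Beurling number system has three exponents $\alpha,\beta,\gamma<1$, which measure the error terms for its primes, its integers and its M\"obius function. Neamah and Hilberdink showed that the two largest are equal and at least $1/2$, and they conjectured that $\gamma<1/2$ is impossible. We disprove this conjecture by constructing well-behaved systems with $M(x)\ll(\log x)^{2+\eps}$. More generally, we show unconditionally that every triple whose two largest entries are equal and exceed $1/2$ occurs. This extends the existence theorem of Broucke, Debruyne and R\'ev\'esz to all three exponents. The proof rests on a random discretization procedure in which each prime is chosen in response to the earlier ones.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Riemann hypothesis} (RH) is equivalent to the bound $\sum_{n\le x}\mu(n)\ll_{\eps}x^{1/2+\eps}$, and the zeros of $\zeta(s)$ on the critical line show that the exponent $1/2$ cannot be lowered. In this paper we ask whether such a square root barrier is present in every multiplicative structure with regularly distributed primes and integers. Our setting is that of Beurling's generalized numbers, for which \cite{DZ} is a general reference.

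A \emph{Beurling number system} is given by an unbounded sequence $\MP$ of real numbers $1<p_1\le p_2\le\dotsb$, called its primes. Its integers $n$ are the formal products of these primes, including $1$. We put $\mu(n)=(-1)^r$ if $n$ is a product of $r$ distinct primes, $\mu(n)=0$ otherwise, and
\[
\psi_{\MP}(x)=\sum_{p_j^k\le x}\log p_j,\quad N_{\MP}(x)=\sum_{n\le x}1,\quad M_{\MP}(x)=\sum_{n\le x}\mu(n),\quad \zeta_{\MP}(s)=\sum_n n^{-s}.
\]
Let $\alpha,\beta,\gamma\in[0,1)$. We speak of an \emph{$[\alpha,\beta,\gamma]$-system} if, for some $a>0$, each of
\[
\psi_{\MP}(x)=x+O(x^{\alpha+\eps}),\qquad N_{\MP}(x)=ax+O(x^{\beta+\eps}),\qquad M_{\MP}(x)=O(x^{\gamma+\eps})
\]
is true for all $\eps>0$ and false for all $\eps<0$. Dropping the third condition gives the \emph{$[\alpha,\beta]$-systems} of Hilberdink \cite{H}. Such systems are called \emph{well-behaved}.

Hilberdink proved that $\max\{\alpha,\beta\}\ge1/2$. Neamah and Hilberdink \cite{NH} added that every $[\alpha,\beta]$-system has $\gamma\le\max\{\alpha,\beta\}$, and that
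\begin{equation}\label{eq:NH}
\text{the two largest of $\alpha,\beta,\gamma$ are equal and at least $1/2$.}
\end{equation}
Under RH they found systems with $1/2\le\gamma<\alpha=\beta$. They asked whether one can have $\gamma<1/2$, and conjectured that one cannot.\footnote{The question is of interest only for well-behaved systems. The norms of the polynomials over $\mathbb F_2$ have $1/\zeta_{\MP}(s)=1-2^{1-s}$, and hence a bounded M\"obius sum.}

Unconditional examples go back to Zhang \cite{Z}, who used the random construction of Diamond, Montgomery and Vorhauer \cite{DMV}. Broucke and Vindas \cite{BV} refined that construction and obtained a $[0,1/2,1/2]$-system. The work closest to ours is that of Broucke, Debruyne and R\'ev\'esz. Their main theorem \cite[Th.\ 1.1]{BDR} provides an $[\alpha,\beta]$-system for all $\alpha\in[0,1)$ and $\beta\in[1/2,1)$. These random constructions determine $N_{\MP}$ and $M_{\MP}$ only up to $O(x^{1/2+\eps})$.

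Smaller errors for $N_{\MP}$ have been obtained by perturbing the rational primes; see \cite[Th.\ 1.3]{BDR}, which assumes RH, and \cite{P}. By the zero-free half-plane announced in \cite{O}, which we do not use, the rational primes themselves form a $[\Theta,0,\Theta]$-system for some $\Theta\in[1/2,7/8]$. None of these works gives a well-behaved system with $\gamma<1/2$.

Our main result says that \eqref{eq:NH} is the only restriction when the largest exponent exceeds $1/2$.

\begin{theorem}\label{th:main}
Let $\alpha,\beta,\gamma\in[0,1)$ and suppose that $\Theta\coloneqq\max\{\alpha,\beta,\gamma\}>1/2$. Then an $[\alpha,\beta,\gamma]$-system exists if and only if at least two of $\alpha,\beta,\gamma$ are equal to $\Theta$.
\end{theorem}

In particular there is a $[\Theta,\Theta,0]$-system for each $\Theta\in(1/2,1)$, so the conjecture of Neamah and Hilberdink is false. On forgetting $\gamma$, the range of \cite[Th.\ 1.1]{BDR} is enlarged by all pairs with $\beta<1/2<\alpha$. We do not settle the boundary case $\Theta=1/2$; see Remark \ref{rem:final}.

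The systems come from the following more precise statement. A multiset of complex numbers is called \emph{symmetric} if it is invariant under conjugation.

\begin{theorem}\label{th:prescribed}
Let $\RR,\SSS$ be disjoint, finite, symmetric multisets in the strip $0<\Re s<1$, with underlying sets $R,S$, and let $\eps>0$. There is a Beurling system $\MP$ with multiplicatively independent primes such that
\begin{align*}
\psi_{\MP}(x)&=x+\sum_{\omega\in\SSS}\frac{x^\omega}{\omega}-\sum_{\rho\in\RR}\frac{x^\rho}{\rho}+O(x^{1/2+\eps}),\\
N_{\MP}(x)&=ax+\sum_{\omega\in S}x^\omega P_\omega(\log x)+\Delta_N(x),\qquad
M_{\MP}(x)=\sum_{\rho\in R}x^\rho P_\rho(\log x)+\Delta_M(x).
\end{align*}
Here $a>0$, each $P_z$ is a non-zero polynomial of degree one less than the multiplicity of $z$, and $\Delta_N(x),\Delta_M(x)\ll x^{1/2+\eps}$. Moreover, either one of $\Delta_M$ and $\Delta_N$, selected in advance, can be made $O\bigl((\log x)^{2+\eps}\bigr)$.
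\end{theorem}

For instance, $\RR=\SSS=\varnothing$ gives a system with
\[
\psi_{\MP}(x)=x+O(x^{1/2+\eps}),\qquad N_{\MP}(x)=ax+O(x^{1/2+\eps}),\qquad M_{\MP}(x)\ll(\log x)^{2+\eps}.
\]
The idea of prescribing finitely many zeros and poles is taken from \cite[Th.\ 3.2]{BDR}. There the error for $\psi_{\MP}$ is much smaller than ours, while the error for $N_{\MP}$ is $O\{x^{1/2}\exp(c(\log x)^{2/3})\}$. As in that paper, we start from a continuous template and then discretize it. The new tool is the discretization theorem.

\begin{theorem}\label{th:discretization}
Let $\lambda_0$ be a continuous real function on $(1,\infty)$ with $\lambda_0(u)\log u\to1$ as $u\to\infty$. Let $\kappa\in\{1,-1\}$ and $0<\eps\le1/10$. If $X=\e^{k_0}$ with $k_0$ a sufficiently large integer, then there are a system $\MP$ of multiplicatively independent primes and a real measure $U$ on $[1,\infty)$ with
\[
\zeta_{\MP}(s)^{\kappa}=\widehat U(s)\exp\Bigl(\kappa\int_X^\infty u^{-s}\lambda_0(u)\dif u\Bigr),\qquad \widehat U(s)\coloneqq\int x^{-s}\dif U(x),
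\]
for $\Re s>1$, and with the following properties.
\begin{enumerate}
\item On $[1,X)$ the measure $U$ is the unit mass at $1$, and $|U([1,x])|\le(\log x)^{2+\eps}$ for $x\ge X$. In particular $\widehat U$ is holomorphic on $\Re s>0$.
\item On $1/2+\eps\le\Re s\le2$ the function $\widehat U$ has a holomorphic logarithm, and $|\log\widehat U(s)|\le\eps\log(|\Im s|+2)+1$.
\end{enumerate}
\end{theorem}

We generate the primes in increasing order by a point process. Its intensity is continually adjusted so as to cancel the local averages of the error which the earlier primes have caused in $M_{\MP}$ (if $\kappa=-1$) or in $N_{\MP}$ (if $\kappa=1$). The main task is to show that the adjustment is smaller than $1/\log u$, so that the intensity stays positive. This requires cancellation in intervals of length about $(\log u)^3$. We obtain it by sorting the integers by their largest prime factor, which produces a martingale. This device is familiar from the theory of random multiplicative functions; see e.g.\ \cite{Ha}.

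Section \ref{sec:prelim} sets up the probability space. In Section \ref{sec:clusters} we show that random Beurling integers do not form large clusters, which will bound the jumps of the martingale. Theorem \ref{th:discretization} is proved in Section \ref{sec:discretization}, and Theorems \ref{th:prescribed} and \ref{th:main} in Section \ref{sec:systems}.

We write $s=\sigma+\I t$. All measures live on $[1,\infty)$, and a function $f$ is identified with the measure $f(x)\dif x$. We denote by $\delta_y$ the unit mass at $y$, with $\delta=\delta_1$, by $*$ multiplicative convolution, and by $\exp^*$ the associated exponential. Thus $(\nu*f)(x)=\int f(x/z)z^{-1}\dif\nu(z)$. We write $\nu(F)=\int F\dif\nu$ and $\widehat\nu(s)=\int x^{-s}\dif\nu(x)$. The function $y\mapsto F(vy)$ is denoted by $F(v\,\cdot)$, and the length of an interval $J$ by $|J|$.

\section{The Poisson primes}\label{sec:prelim}

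In Sections \ref{sec:prelim}--\ref{sec:discretization} we fix $\eps\le1/10$, put $\eta=\eps/14$, and take $X=\e^{k_0}$ large. Implicit constants may depend on $\eps$, but not on $X$ or on the random outcome. An event holds \emph{with high probability} if its probability tends to $1$ as $X\to\infty$.

Let $\Lambda(u)=(1+\eta)/\log u$ for $u\ge X$ and $\Lambda(u)=0$ for $u<X$. The image $\Lambda_a$ of this measure under $u\mapsto u^a$ has density $(1+\eta)v^{1/a-1}/\log v$ on $v\ge X^a$. Hence
\begin{equation}\label{eq:powers}
\sum_{a\ge2}\Lambda_a(v)\le v^{-1/2}.
\end{equation}
Let $0\le\theta\le1/4$, and let $\Lambda^{(\theta)}$ be the sum over $a\ge1$ of the corresponding images of the restriction of $\Lambda$ to $\{u:u^\theta\le\e\}$. By \eqref{eq:powers}, $v^\theta\Lambda^{(\theta)}(v)\le3(1-1/v)/\log v$. The exponential $\exp^*$ of the right-hand side has Mellin transform $(s/(s-1))^3$, so it equals $\delta+3+3\log v+\frac12\log^2v$. Multiplication by $v^\theta$ respects convolution, and therefore
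\begin{equation}\label{eq:density}
\exp^*(\Lambda^{(\theta)})-\delta\quad\text{has density at most}\quad3(1+\log v)^2v^{-\theta}.
\end{equation}

Let $\Xi$ be a Poisson process of unit intensity on $\{(u,v):0<v\le\Lambda(u)\}$. The first coordinates of its points form a Poisson process $\MQ$ of intensity $\Lambda$. Almost surely they are multiplicatively independent. We call their products \emph{$\MQ$-integers}. By the inequalities of Doob and Markov, with high probability
\begin{equation}\label{eq:Mertens}
\Bigl|\sum_{q\in\MQ,\,q\le y}\frac1q-\int_X^y\frac{\Lambda(u)}u\dif u\Bigr|\le1\quad(y\ge X),\qquad\sum_{q\in\MQ}q^{-1-\eta}\le1.
\end{equation}

Let $\mathcal F_u$ be generated by the points of $\Xi$ with first coordinate at most $u$. If $\lambda$ is a predictable process with $0\le\lambda\le\Lambda$, then
\begin{equation}\label{eq:thinning}
\MP=\{u:(u,v)\in\Xi\text{ for some }v\le\lambda(u)\}\subseteq\MQ
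\end{equation}
is a point process with intensity $\lambda$. We write $\pi$ for its counting measure. For predictable $H$ with $|H|\le1$, the process $\exp\bigl(\int_X^xH\dif\pi-\int_X^x(\e^H-1)\lambda\dif u\bigr)$ is a non-negative local martingale, hence a supermartingale; see \cite{Br}. Since $\e^H-1-H\le H^2$, we get
\begin{equation}\label{eq:supermartingale}
\mathbb E\exp\Bigl(\int_X^xH\,(\mathrm d\pi-\lambda\dif u)-\int_X^xH^2\lambda\dif u\Bigr)\le1.
\end{equation}
Now let $H$ be any predictable process and let $A,B,D>0$ satisfy $AD\le2B$. Applying \eqref{eq:supermartingale} to $\pm\frac D{2B}H1_{|H|\le A}$ gives an inequality of Freedman's type \cite{F}:
\begin{equation}\label{eq:Freedman}
\operatorname{Prob}\Bigl(\Bigl|\int_X^xH\,(\mathrm d\pi-\lambda\dif u)\Bigr|\ge D,\ \sup|H|\le A,\ \int_X^xH^2\lambda\dif u\le B\Bigr)\le2\e^{-D^2/(4B)}.
\end{equation}

\section{Integers in short intervals}\label{sec:clusters}

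We identify a $\MQ$-integer with its vector of exponents, and call integers \emph{independent} if these vectors are linearly independent. The \emph{squareful part} of $m$ is the product of the prime powers $q^a\,\|\,m$ with $a\ge2$. The first lemma shows that nearby integers share few primes.

\begin{lemma}\label{lem:relations}
With high probability the following hold for all integers $k\ge k_0$.
\begin{enumerate}
\item Distinct $\MQ$-integers $m,n\le\e^{k/5}$ satisfy $|\log(m/n)|>\e^{-k/2}$.
\item If $80\le\ell\le k^2$, then no interval $J\subseteq[\e^k,\e^{k+1}]$ with $|J|\le\e^{\sqrt k}$ contains $\ell$ independent $\MQ$-integers whose product has squareful part at least $\e^{\ell k/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q^\flat=\e^{\lfloor\log q\rfloor}$ and extend this multiplicatively, so that $n^{1-1/k_0}\le n^\flat\le n$. We condition on the number of points of $\MQ$ in each block $[\e^j,\e^{j+1})$, and label the points of each block in random order. The numbers $q^\flat$ are then fixed, and by \eqref{eq:Mertens} we may assume that $\sum(q^\flat)^{-1-\eta}\le\e^2$. The variables $\log q$ are independent, with densities at most $3$.

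The logarithms of $\ell$ given independent products all lie in a given interval $I$ with probability at most $(3|I|)^\ell$. To see this, select $\ell$ primes for which the minor of the exponent matrix is a non-zero integer, and condition on the other primes.

There are $O(\e^{(1+\eta)k/5})$ products with $n^\flat\le\e^{k/5}$. The same argument, applied to $m/n$, thus shows that (1) fails with probability $\ll\e^{2(1+\eta)k/5-k/2}\le\e^{-k/20}$.

For (2), write the product of an $\ell$-tuple as $m_1m_2$, where $m_2$ is the squareful part. We need only consider tuples with $(m_1m_2)^\flat\le\e^{\ell(k+1)}$ and $m_2^\flat\ge\e^{\ell k/7}$. By Rankin's trick their number is at most
\[
\e^{\ell(k+1)(1+\eta)-\ell k/28}\sum_{\text{all $\ell$-tuples}}(m_1^\flat)^{-1-\eta}(m_2^\flat)^{-3/4}.
\]
With $y_q=(q^\flat)^{-3/4}$, the sum is at most
\[
\prod_q\bigl(1+\ell(q^\flat)^{-1-\eta}\bigr)\bigl((1-y_q)^{-\ell}-\ell y_q\bigr).
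\]
The second factor is $1+O((\ell y_q)^2)$ if $\ell y_q\le1$, and it never exceeds $\e^{2\ell y_q}$. So it is at most $\exp(O((\ell y_q)^{3/2}))$. As $\sum y_q^{3/2}\ll X^{-1/10}$ and $\ell\le k^2$, the product is $\e^{o(\ell k)}$ as $X\to\infty$. Since $\eta\le1/140$, there are at most $\e^{\ell k(1-1/35+o(1))}$ tuples.

The logarithms of the points of $J$ lie in one of at most $\e^k$ fixed intervals of length $2\e^{\sqrt k-k}$. Hence (2) fails for given $k$ and $\ell$ with probability at most $\e^{k-\ell k/40}$. It remains to sum over $\ell\ge80$ and $k\ge k_0$.
\end{proof}

\begin{lemma}\label{lem:clusters}
With high probability, for all $k\ge k_0$, every interval $J\subseteq[\e^k,\e^{k+1}]$ contains
\begin{enumerate}
\item $O(k)$ $\MQ$-integers, if $|J|\le k^{-10}$;
\item $O(k^\eta)$ $\MQ$-integers, if $|J|\le\exp(-k^{1-\eta}/3)$;
\item $O(k)$ $\MQ$-integers free of primes exceeding $\exp(20k^{1-\eta})$, if $|J|\le\exp(k^\eta/40)$.
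\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the stated bound for $|J|$. In the three cases let $(\theta,r)$ be $(0,k)$, $(0,\lceil12k^\eta\rceil)$ and $(k^{\eta-1}/20,k)$, respectively. We are counting integers whose primes satisfy $q^\theta\le\e$, and in each case
\begin{equation}\label{eq:choice}
(2k^9\Delta\e^{-k\theta})^r\le\e^{-3k}.
\end{equation}
Call a sequence of such integers \emph{fresh} if each term has a prime factor which divides no earlier term. We first show that $J$ contains no fresh sequence of length $r$.

Fix an interval $J'\subseteq[\e^k,\e^{k+1}]$ of length at most $2\Delta$. By \eqref{eq:Mertens} it suffices to count fresh sequences in $J'$ whose primes satisfy $\sum1/q\le2\log k$. By the multivariate Mecke formula \cite[Th.\ 4.4]{LP}, the expectation of a sum over tuples of distinct points of $\MQ$ is the corresponding integral against a product of copies of $\Lambda$.

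Write the last term of the sequence as $dm$, where $d$ is composed of primes dividing earlier terms and $m>1$ is composed of new primes. Integrating over the new primes and summing over their exponents, we find that $m$ is distributed according to $\exp^*(\Lambda^{(\theta)})-\delta$. By \eqref{eq:density}, the last term therefore contributes a factor of at most
\[
3(k+2)^2|J'|\e^{-k\theta}\sum_dd^{\theta-1}\le k^9|J'|\e^{-k\theta},
\]
because $\sum_dd^{\theta-1}\le\prod(1-\e/q)^{-1}\le k^6$. We repeat this for the other terms. By \eqref{eq:choice}, the expected number of sequences of length $r$ is at most $\e^{-3k}$. Every $J$ lies in one of at most $\e^{2k}$ fixed intervals $J'$, so the claim holds with high probability for all $k$ and $J$.

Assume this, as well as the conclusions of Lemma \ref{lem:relations}. Let $\MC$ be the set of integers to be counted in $J$. We show that $|\MC|\le r+O(1)$. A maximal fresh sequence in $\MC$ involves every prime occurring in $\MC$, so there are at most $k^2$ such primes. A maximal independent subset $\MB\subseteq\MC$ thus has at most $k^2$ elements.

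As long as it is possible, remove from $\MB$ an element having a prime factor which divides no other remaining element. In reverse order, the removed elements form a fresh sequence. The product of the elements left over is squareful, so there are fewer than $80$ of them by Lemma \ref{lem:relations}(2). Hence $|\MB|<r+80$.

Each $n\in\MC\setminus\MB$ has a unique representation $n=\prod_{m\in\MB}m^{c_m}$ with rational $c_m$. Let $\MB'$ consist of those $m$ for which $c_m\ne0$ for some such $n$. Take $m\in\MB'$ and a corresponding $n$. Let $d_m$ be the product of the primes of $m$ which divide $\prod_{m'\in\MB'}m'$ exactly once. Each of these primes has exponent $c_m\ne0$ in $n$, so $d_m$ divides $n$. Lemma \ref{lem:relations}(1), applied to $m/d_m$ and $n/d_m$, now gives $m/d_m\ge\e^{k/6}$. The squareful part of $\prod_{m\in\MB'}m$ is $\prod_{m\in\MB'}(m/d_m)$, whence $|\MB'|<80$.

Thus $\MC\setminus\MB$ lies in a vector space of dimension less than $80$. In the norm $\|(a_q)\|=\sum|a_q|\log q$ its elements have size at most $k+1$, and their mutual distances exceed $k/5$ by Lemma \ref{lem:relations}(1). Comparing volumes, we get $|\MC\setminus\MB|\le12^{80}$.
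\end{proof}

For a set $I\subseteq[1,\infty)$, let $\mm_I$ be the convolution of $\exp^*(\Lambda1_I)$ with the counting measure of the integers generated by $\MQ\cap I$. We write $\mm_z=\mm_{[1,z]}$ and $\mm=\mm_{[1,\infty)}=\mm^d+\mm^c$, where $\mm^d$ counts the $\MQ$-integers and $\mm^c$ is absolutely continuous. To an integer $L\ge k_0$ we attach
\[
z_1=\exp(L^\eta),\qquad z_2=\exp(L^{1-\eta}).
\]

\begin{corollary}\label{cor:mass}
With high probability the following hold for all $L\ge k_0$. On $[1,\e^{L+2}]$ the measure $\mm^c$ has density $O(L^4)$, and
\begin{equation}\label{eq:harmonic}
\int_{[1,\e^{L+2}]}\frac{\mathrm d\mm^d(y)}y\ll L^{1+\eta},\qquad\int_{[1,\e^{L+2}]}\frac{\mathrm d\mm(y)}y\ll L^3.
\end{equation}
For intervals $J\subseteq[1,\e^{L+2}]$ we have
\begin{align}
\mm(J)&\ll L^{11}(1+|J|),\label{eq:m1}\\
\mm(J)&\ll L^\eta&&\text{if }|J|\le z_2^{-1/2},\label{eq:m2}\\
\mm_{z_2}(J)&\ll L\bigl(1+|J|z_1^{-1/100}\bigr)&&\text{if }J\subseteq[\e^{L/15},\e^{L+2}].\label{eq:m3}
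\end{align}
\end{corollary}

\begin{proof}
The bounds \eqref{eq:harmonic} follow from \eqref{eq:Mertens} and the Euler product. The bound for the density of $\mm^c$ then follows from \eqref{eq:density} with $\theta=0$. Taking $\theta=L^{\eta-1}$ instead, we see that the continuous part of $\mm_{z_2}$ has density
\[
\ll L^2v^{-\theta}\prod_{q\le z_2}(1-\e/q)^{-1}\ll L^6v^{-\theta}.
\]
This is $O(z_1^{-1/100})$ for $v\ge\e^{L/15}$. The continuous parts therefore satisfy \eqref{eq:m1}--\eqref{eq:m3}. For the discrete parts we subdivide $J$ and use the three parts of Lemma \ref{lem:clusters}. In \eqref{eq:m3} only blocks with $k\ge L/20$ occur, and for these $z_2\le\exp(20k^{1-\eta})$ and $z_1^{1/100}\le\exp(k^\eta/40)$.
\end{proof}

\section{The discretization procedure}\label{sec:discretization}

We begin by defining the intensity. Given $\lambda$ and $\MP$ as in \eqref{eq:thinning}, and a set $I$, put
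\[
\Gamma_I=\sum_{p\in\MP\cap I}\sum_{a\ge1}\frac{\delta_{p^a}}a-\lambda1_I,\qquad E_I=\exp^*(\kappa\Gamma_I),\qquad E_I^{-1}=\exp^*(-\kappa\Gamma_I).
\]
The total variation measures of $E_I$ and $E_I^{-1}$ are at most $\mm_I$. We write $E_u$, $E_{u-}$ and $E$ when $I$ is $[1,u]$, $[1,u)$ and $[1,\infty)$, respectively. The measure $E$ records the error made in replacing $\lambda$ by $\MP$.

Fix smooth functions $\chi,\varphi\ge0$, compactly supported in $(-1,1)$ and $(1,2)$ respectively, with $\sum_{k\in\mathbb Z}\chi(v-k)=1$ and $\int\varphi=1$. For $k\ge k_0$ let
\[
h_k=k^{3+20\eta},\qquad T_k=\e^k/h_k,\qquad\chi_k(y)=\chi(\log y-k),\qquad\varphi_k(v)=T_k\varphi(T_k\log v)/v.
\]
Then $\varphi_k$ is a probability density, and $E=\delta+\sum_{k\ge k_0}\chi_kE$. We define the local averages $b_k=(\chi_kE)*\varphi_k$, that is,
\[
b_k(x)=\frac{T_k}x\int\varphi\bigl(T_k\log(x/y)\bigr)\chi_k(y)\dif E(y).
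\]
The function $b_k$ is smooth and vanishes outside $(\e^{k-1},\e^{k+2})\cap[X,\infty)$. Finally put
\begin{equation}\label{eq:feedback}
b=\sum_{k\ge k_0}b_k,\qquad U=E-b,\qquad w=E^{-1}*b,\qquad c=-\sum_{j\ge1}\frac{w^{*j}}j.
\end{equation}
These sums are locally finite, and
\begin{equation}\label{eq:identity}
E*\exp^*(c)=E*(\delta-w)=U.
\end{equation}
We now require that
\begin{equation}\label{eq:lambda}
\lambda(u)=\min\bigl\{\Lambda(u),\max\{0,\lambda_0(u)+\kappa c(u)\}\bigr\},\qquad u\ge X.
\end{equation}
This is not circular. The value $b(x)$ involves $E$ only on $[1,x-1]$, and $w(x)$ involves $b$ on $[1,x]$ and $E^{-1}$ on $[1,x/X]$. Hence $c(u)$ is determined by the restrictions of $\MP$ and $\lambda$ to $[1,u-1]$. So \eqref{eq:thinning} and \eqref{eq:lambda} define $\MP$ and a predictable $\lambda$ recursively on intervals of length $1$.

Our aim is to show that, with high probability, the truncation in \eqref{eq:lambda} never takes effect. We need one estimate for long sums and one for short sums.

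\begin{lemma}\label{lem:Mellin}
With high probability, $\widehat E=\e^{\kappa G}$ with $G$ holomorphic on $\sigma>1/2$, and for $1/2+\eta\le\sigma\le2$ and $k\ge k_0$ we have
\begin{gather}
|G(s)|\le\eta\log(|t|+2),\label{eq:G}\\
\widehat{b_k}(s)\ll\e^{-k(\sigma-1/2-\eta)}(|t|+2)^\eta\min\bigl\{1,\e^{2k}(|t|+2)^{-2}\bigr\}.\label{eq:bhat}
\end{gather}
\end{lemma}

\begin{proof}
We have $G(s)=G_1(s)+\sum_p\sum_{a\ge2}p^{-as}/a$, where $G_1(s)=\int_X^\infty u^{-s}(\mathrm d\pi-\lambda\dif u)$. The double sum is almost surely holomorphic on $\sigma>1/2$, and by \eqref{eq:Mertens} it is $O(X^{-\eta})$ for $\sigma\ge1/2+\eta$. For rational $s>1/2$ the integral is the limit of an $L^2$-bounded martingale. By partial integration it therefore converges almost surely, locally uniformly on $\sigma>1/2$.

Let $Y=X^{\eta/2}$ and $\sigma\ge(1+\eta)/2$. Then $Y|u^{-s}|\le1$ for $u\ge X$, and $Y^2\int u^{-2\sigma}\Lambda\dif u\le1$. We apply \eqref{eq:supermartingale} and Fatou's lemma to $\pm Y\Re u^{-s}$ and $\pm Y\Im u^{-s}$, and obtain $\mathbb E\exp(Y|G_1(s)|/2)\le4\e$. Hence, with high probability,
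\[
\int_{(1+\eta)/2}^3\int_{-\infty}^\infty\frac{\exp(Y|G_1(\sigma+\I t)|/2)}{(|t|+2)^2}\dif t\dif\sigma\le X.
\]
The numerator is subharmonic. Averaging over discs of radius $\eta/2$ shows that it is $O(X(|t|+2)^2)$ for $1/2+\eta\le\sigma\le2$. This gives \eqref{eq:G} for large $X$.

The entire function $\tilde\chi(z)=\int\chi(v)\e^{zv}\dif v$ decays rapidly in vertical strips, and
\[
\widehat{\chi_kE}(s)=\frac1{2\pi\I}\int_{\Re(s+z)=2}\tilde\chi(z)\e^{kz}\widehat E(s+z)\dif z.
\]
Moving the line to $\Re(s+z)=1/2+\eta$ and using \eqref{eq:G}, we find that this is $\ll\e^{-k(\sigma-1/2-\eta)}(|t|+2)^\eta$. Also $\widehat{\varphi_k}(s)=\int\varphi(v)\e^{-sv/T_k}\dif v\ll\min\{1,T_k^2|s|^{-2}\}$. Together these give \eqref{eq:bhat}.
\end{proof}

For $L\ge k_0$ let $V_L=E^{-1}_{(z_1,z_2]}-\delta$.

\begin{lemma}\label{lem:short}
With high probability, for all integers $L,k\ge k_0$ with $L/10\le k\le L$ and all $x\in[1,\e^L]$,
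\[
b_k(x)\ll L^{-1-7\eta},\qquad(\chi_kE-b_k)([1,x])\ll L^{2+13\eta},\qquad(V_L*b_k)(x)\ll L^{-3}.
\]
\end{lemma}

\begin{proof}
Put $h=h_L\asymp h_k$. It suffices to prove that $E(F)\ll L^{2+13\eta}$ when $F$ is one of
\begin{align*}
F_1(y)&=h\,\frac{T_k}x\,\chi_k(y)\,\varphi\bigl(T_k\log(x/y)\bigr),\qquad F_2(y)=\chi_k(y)1_{y\le x}\int_{x/y}^\infty\varphi_k(v)\dif v,\\
F_3(y)&=L^6\,\frac{T_k}x\,\chi_k(y)\int\varphi\bigl(T_k\log(x/(yz))\bigr)\dif V_L(z).
\end{align*}
These functions are $\mathcal F_{z_2}$-measurable and supported in $[\e^{k-1},\e^{k+1}]\subseteq[\e^{L/15},\e^{L+2}]$.

Between two primes, $u\mapsto E_u(F)$ is absolutely continuous with derivative $-\kappa\lambda(u)E_u(F(u\,\cdot))$. At a prime $p$, the measure $E_{p-}$ is convolved with $\delta-\delta_p$ if $\kappa=-1$, and with $\sum_{a\ge0}\delta_{p^a}$ if $\kappa=1$. Therefore
\begin{equation}\label{eq:decomposition}
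E(F)=E_{z_2}(F)+\int_{z_2}^{\e^{L+2}}H\,(\mathrm d\pi-\lambda\dif u)+\int_{z_2}^{\e^{L+2}}H_0\lambda\dif u,
\end{equation}
with the predictable processes
\[
H_0(u)=1_{\kappa=1}\sum_{a\ge2}E_{u-}\bigl(F(u^a\,\cdot)\bigr),\qquad H(u)=\kappa E_{u-}\bigl(F(u\,\cdot)\bigr)+H_0(u)\qquad(u>z_2).
\]
We set $H=H_0=0$ for $u\le z_2$. We claim that on the event of Corollary \ref{cor:mass},
\begin{equation}\label{eq:four}
E_{z_2}(F)\ll L,\qquad\int|H_0|\lambda\dif u\ll1,\qquad\sup|H|\ll L^{2\eta},\qquad\int H^2\lambda\dif u\ll hL^{4\eta}.
\end{equation}

For a positive measure $\nu$ and $u>z_2$ put $H_\nu(u)=\sum_{a\ge1}\nu(|F|(u^a\,\cdot))$. This sum has $O(L^\eta)$ non-zero terms, and $|H|\le H_{\mm}$. By \eqref{eq:powers}, \eqref{eq:harmonic} and Fubini's theorem,
\begin{equation}\label{eq:average}
\int_{z_2}^\infty H_\nu\Lambda\dif u\ll L^{\eta-1}\|F\|_1\int_{[1,\e^{L+2}]}\frac{\mathrm d\nu(y)}y,\qquad\int|H_0|\lambda\dif u\ll\frac{L^3\|F\|_1}{z_2},
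\end{equation}
where $\|F\|_1=\int|F(y)|\dif y$.

The functions $F_1$ and $F_2$ are $O(1)$ and supported in an interval of length $O(h)$. For them, the first three bounds in \eqref{eq:four} follow from \eqref{eq:m3}, \eqref{eq:average} and \eqref{eq:m2}, respectively. Moreover $H_{\mm^d}\ll L^{2\eta}$ and $H_{\mm^c}\ll L^4h/z_2\ll L^{-3}$. So \eqref{eq:average} and \eqref{eq:harmonic} give
\[
\int H^2\lambda\dif u\le2\int_{z_2}^\infty\bigl(H_{\mm^d}^2+H_{\mm^c}^2\bigr)\Lambda\dif u\ll L^{2\eta}\cdot L^{\eta-1}hL^{1+\eta}+h\ll hL^{4\eta}.
\]

For $F_3$ we split off one prime from $V_L$. Let $\xi$ be the restriction of $\sum_{q\in\MQ}\delta_q+\Lambda$ to $(z_1,z_2]$, and let $\xi_j$ be its restriction to $[\e^j,\e^{j+1})$. At most $L$ of the $\xi_j$ are non-zero, and these have $\e^j\gg z_1$. Expanding the Euler products and the exponentials, we see that
\[
|V_L|\le\mm_{(z_1,z_2]}-\delta\le\xi*\mm,\qquad\xi*\nu\le L\nu\ \text{ on }[1,\e^L]\quad\text{for }\nu\in\{\mm,\mm_{z_2}\}.
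\]
The second inequality holds because a product not exceeding $\e^L$ has at most $L/k_0$ factors of size at least $X$. By the first one, for $v\ge1$,
\[
\nu\bigl(|F_3|(v\,\cdot)\bigr)\le L^6\sum_j\iiint\frac{T_k}x\,\chi_k(vy)\,\varphi\Bigl(T_k\log\frac x{vyqz}\Bigr)\dif\xi_j(q)\dif\nu(y)\dif\mm(z).
\]
Fix $j$ and $z$. The integrand vanishes unless $z\le\e^L$ and $x\asymp\e^{k+j}z$. In that case $T_k/x\asymp(h\e^jz)^{-1}$, and $qy$ is confined to an interval $J_{j,z}\subseteq[1,\e^L]$ of length $O(h\e^j/v)$. If $v=1$, this interval may be taken in $[\e^{L/15},\e^L]$. Thus
\[
\nu\bigl(|F_3|(v\,\cdot)\bigr)\ll L^7\sum_j\int_{[1,\e^L]}\frac{\nu(J_{j,z})}{h\e^j}\,\frac{\mathrm d\mm(z)}z.
\]
Inserting \eqref{eq:harmonic} together with \eqref{eq:m3} or \eqref{eq:m1}, we obtain
\[
\mm_{z_2}(|F_3|)\ll L^{12}z_1^{-1/100},\qquad\mm\bigl(|F_3|(v\,\cdot)\bigr)\ll L^{22}z_1^{-1}\quad(v\ge z_2).
\]
Also $\|F_3\|_1\le L^6\int_{[1,\e^L]}z^{-1}\dif|V_L|(z)\ll L^9$. As $z_1$ exceeds every fixed power of $L$, these bounds and \eqref{eq:average} show that all four quantities in \eqref{eq:four} are $O(1)$ for $F_3$. The claim is proved.

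We now apply \eqref{eq:Freedman} with $A=L^{3\eta}$, $B=hL^{5\eta}$ and $D=L^{2+13\eta}$. The probability that \eqref{eq:four} holds while the middle term of \eqref{eq:decomposition} exceeds $D$ in modulus is at most $2\exp(-L^{1+\eta}/4)$. We sum this over $L$, over $k$, over the three functions, and over the at most $\e^{6L}$ points $x\le\e^L$ of the form $1+j\e^{-5L}$, $j\ge0$. The total tends to $0$ as $X\to\infty$. So with high probability $E(F)\ll L^{2+13\eta}$ at all these points.

Finally, moving $x$ by at most $\e^{-5L}$ changes each $F_i$ uniformly by $O(L^9\e^{-2L})$, except that $F_2$ may change by $O(1)$ on an interval of length $\e^{-5L}$. Since $\mm([1,\e^{L+2}])\ll L^3\e^L$, it follows from \eqref{eq:m2} that $E(F_i)$ changes by $O(L^\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:discretization}]
Fix an outcome for which \eqref{eq:Mertens} and the conclusions of Lemmas \ref{lem:Mellin} and \ref{lem:short} hold, and for which the points of $\MQ$ are multiplicatively independent. Let $x\ge X$ and $L=\lceil\log x\rceil$. We estimate $w(x)=\sum_{k\le L}(E^{-1}*b_k)(x)$.

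For $k<L/10$ we use Mellin inversion on the line $\sigma=1/2+\eta$. By Lemma \ref{lem:Mellin},
\[
(E^{-1}*b_k)(x)=\frac1{2\pi\I}\int x^{s-1}\e^{-\kappa G(s)}\widehat{b_k}(s)\dif s\ll x^{\eta-1/2}\e^{2k}.
\]
These terms contribute $O(x^{-1/4})$ in total.

For the other terms write $E^{-1}=E_I^{-1}*(\delta+V_L)$, where $I$ is the complement of $(z_1,z_2]$. The integral of $\Lambda(u)/u$ over $I\cap[1,\e^L]$ is at most $2\eta(1+\eta)\log L$. Hence \eqref{eq:Mertens} gives $\int_{[1,\e^L]}z^{-1}\dif\mm_I(z)\ll L^{5\eta}$. At any point at most three of the $b_k$ are non-zero, so Lemma \ref{lem:short} gives
\[
\sum_{L/10\le k\le L}|b_k+V_L*b_k|\ll L^{-1-7\eta}\qquad\text{on }[1,\e^L].
\]
These terms therefore contribute $O(L^{-1-2\eta})$ to $w(x)$.

For large $X$ we conclude that $|w|\le g$, where $g(x)=(\log x)^{-1-\eta}1_{x\ge X}$. In any factorization of $x$ into two factors, one is at least $\sqrt x$. So
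\[
(g*g)(x)\le8g(x)\int_X^\infty g(y)\frac{\mathrm dy}y\le\frac{g(x)}2,
\]
and \eqref{eq:feedback} yields $|c|\le2g$. Since $\lambda_0(u)\log u\to1$, we have $0\le\lambda_0+\kappa c\le\Lambda$ on $[X,\infty)$ if $X$ is large. Thus $\lambda=\lambda_0+\kappa c$ on $[X,\infty)$. By \eqref{eq:identity},
\[
E*\exp^*(\kappa\lambda)=U*\exp^*(\kappa\lambda_01_{[X,\infty)}).
\]
The left-hand side has Mellin transform $\zeta_{\MP}(s)^\kappa$, and all transforms converge absolutely for $\sigma>1$. This is the asserted factorization.

We have $U=\delta+\sum_k(\chi_kE-b_k)$. The $k$th term has total mass $0$ and is supported in $(\e^{k-1},\e^{k+2})\cap[X,\infty)$. Only the terms with $L-3\le k\le L$ contribute to $U([1,x])$, which is therefore $O(L^{2+13\eta})$ by Lemma \ref{lem:short}. As $\eps=14\eta$, this proves (1).

For $1/2+4\eta\le\sigma\le2$ we bound the minimum in \eqref{eq:bhat} by $\e^{2\eta k}(|t|+2)^{-2\eta}$. With \eqref{eq:G} this gives
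\[
\bigl|\e^{-\kappa G(s)}\bigr|\sum_{k\ge k_0}|\widehat{b_k}(s)|\ll\sum_{k\ge k_0}\e^{-k(\sigma-1/2-3\eta)}\ll X^{-\eta}.
\]
For large $X$ the left-hand side is at most $1/2$. Now (2) follows from \eqref{eq:G} and the identity $\widehat U=\e^{\kappa G}\bigl(1-\e^{-\kappa G}\sum_k\widehat{b_k}\bigr)$. In particular $\zeta_{\MP}(\sigma)\to\infty$ as $\sigma\to1+$, so $\MP$ is infinite.
\end{proof}

\section{Systems with $\gamma<1/2$ or $\beta<1/2$}\label{sec:systems}

From now on implicit constants may depend on the system.

\begin{proof}[Proof of Theorem \ref{th:prescribed}]
We may assume that $\eps\le1/10$, and it suffices to prove the theorem with $3\eps$ in place of $\eps$. Our template is
\[
\zeta_0(s)=\frac{s+1}{s-1}\prod_{\omega\in\SSS}\frac{s+1}{s-\omega}\prod_{\rho\in\RR}\frac{s-\rho}{s+1}=\exp\int_1^\infty u^{-s}\lambda_0(u)\dif u,
\]
where, by Frullani's integral,
\[
\lambda_0(u)\log u=1+\sum_{\omega\in\SSS}u^{\omega-1}-\sum_{\rho\in\RR}u^{\rho-1}-(1+|\SSS|-|\RR|)u^{-2}.
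\]
The function $\lambda_0$ is real and is bounded near $1$. We apply Theorem \ref{th:discretization}, with $\kappa=-1$ if $\Delta_M$ is to be small and $\kappa=1$ if $\Delta_N$ is to be small. For fixed $z$ with $\Re z>0$, property (1) shows that
\[
\widehat U(z)=z\int_1^\infty U([1,x])x^{-z-1}\dif x\longrightarrow1\qquad(X\to\infty).
\]
We fix $X$ so large that $\widehat U$ does not vanish on $R\cup S\cup\{1\}$.

Let $K=U*\exp^*(-\kappa\lambda_01_{[1,X)})$, so that $\zeta_{\MP}^\kappa=\zeta_0^\kappa\widehat K$. The second factor of $K$ has finite total variation, and its Mellin transform is the exponential of an entire function which is bounded on $\sigma\ge0$. Hence $\widehat K$ has the same zeros as $\widehat U$, and
\[
K(x)\coloneqq K([1,x])\ll(\log2x)^{2+\eps}.
\]

The function $\zeta_0^\kappa-1$ is a linear combination of fractions $(s-z)^{-j-1}$. Here $z=-1$, or else $z\in R$ (if $\kappa=-1$) or $z\in S\cup\{1\}$ (if $\kappa=1$). Such a fraction is the Mellin transform of $u^{z-1}(\log u)^j/j!$. Its contribution to $M_{\MP}(x)$, respectively $N_{\MP}(x)$, is thus a constant multiple of
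\[
x^z\int_1^xK(v)\bigl(\log(x/v)\bigr)^jv^{-z-1}\dif v.
\]
For $z=-1$ this is $O((\log x)^{2+\eps})$. For $\Re z>0$ we extend the integral to $\infty$, at the cost of an error of the same size. What results is $x^z$ times a polynomial in $\log x$ of degree $j$, with leading coefficient $\widehat K(z)/z\ne0$. This proves the expansion with the logarithmic error term.

The other expansions follow by Perron inversion, as in \cite[Section 3]{BDR}. The function $\zeta_{\MP}$ is meromorphic on $\sigma>0$ and has the same order as $\zeta_0$ at each point of $R\cup S\cup\{1\}$. In particular its residue $a$ at $1$ is positive. By property (2) it has no further zeros or poles in $\sigma\ge1/2+\eps$. Choose $\sigma_0\in(1/2+\eps,1/2+2\eps)$ different from the real parts of the points of $R\cup S$. By (2) and Cauchy's estimate, the functions $\zeta_{\MP}$, $1/\zeta_{\MP}$ and $\zeta_{\MP}'/\zeta_{\MP}$ are $O(|t|^\eps)$ for $\sigma_0\le\sigma\le3/2$ and large $|t|$.

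Let $A$ be one of the non-decreasing functions $\psi_{\MP}$, $N_{\MP}$ and $N_{\MP}+M_{\MP}$, and let $f$ be the Mellin transform of $\mathrm dA$. Then $A(x)$ lies between the values at $y=x-1$ and $y=x$ of
\[
\int_y^{y+1}A(u)\dif u=\frac1{2\pi\I}\int_{\sigma=3/2}\frac{(y+1)^{s+1}-y^{s+1}}{s(s+1)}f(s)\dif s.
\]
We move the line to $\sigma=\sigma_0$. The residues differ by $O(1)$ from those of $x^sf(s)/s$. On the new line the fraction is $\ll x^{\sigma_0}\min\{|s|^{-1},x|s|^{-2}\}$, so the integral is $O(x^{\sigma_0+\eps})=O(x^{1/2+3\eps})$. The main terms belonging to points to the left of the line are absorbed in this error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The condition is necessary by \eqref{eq:NH}. For the converse we distinguish four cases. In the first three we use Theorem \ref{th:prescribed} with $\eps<\Theta-1/2$.

If $\gamma<\alpha=\beta=\Theta$, we make $\Delta_M$ small. We take $\SSS=\{\Theta\}$, with $\RR=\{\gamma\}$ if $\gamma>0$ and $\RR=\varnothing$ if $\gamma=0$. Then $\psi_{\MP}(x)-x$ and $N_{\MP}(x)-ax$ have exact order $x^\Theta$. For $\gamma>0$, the function $M_{\MP}(x)$ has exact order $x^\gamma$. For $\gamma=0$ we have $M_{\MP}(x)\ll(\log x)^{2+\eps}$, and $M_{\MP}(x)\ne o(1)$ because $M_{\MP}$ jumps by $-1$ at every prime.

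If $\beta<\alpha=\gamma=\Theta$, we make $\Delta_N$ small. We take $\RR=\{\Theta\}$, with $\SSS=\{\beta\}$ if $\beta>0$ and $\SSS=\varnothing$ if $\beta=0$, and argue in the same way.

If $\alpha=\beta=\gamma=\Theta$, we take $\SSS=\{\Theta\}$ and $\RR=\{\Theta+\I,\Theta-\I\}$. All three errors are then $O(x^\Theta)$ and none is $o(x^\Theta)$.

If $\alpha<\beta=\gamma=\Theta$, we take the $[\alpha,\Theta]$-system of \cite[Th.\ 1.1]{BDR}. Its third exponent equals $\Theta$ by \eqref{eq:NH}.
\end{proof}

\begin{remark}\label{rem:final}\
\begin{enumerate}
\item When $\Theta=1/2$, the triples $[\alpha,1/2,1/2]$ are realized by the systems of \cite{BDR}, in view of \eqref{eq:NH}. For $\alpha=1/2$ one takes $\SSS=\{1/2\}$ and $\RR=\{1/2\pm\I\}$ in \cite[Th.\ 3.2]{BDR}. Only two segments are therefore left undecided:
\[
[1/2,\beta,1/2]\ \text{ with }\beta<1/2,\qquad[1/2,1/2,\gamma]\ \text{ with }\gamma<1/2.
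\]
The first is realized under RH by \cite[Th.\ 1.3]{BDR}. Our method reaches neither of them, because the starting point $X$ must tend to infinity as the zero-free half-plane of $\widehat U$ is widened to $\sigma>1/2$.

\item The exponent $2$ of the logarithm arises as follows. In intervals of length $h$, inequality \eqref{eq:Freedman} allows fluctuations of size about $\sqrt{h\log x}$, and about $h/\log x$ primes are available to correct them. The two quantities balance at $h=(\log x)^3$, where both equal $(\log x)^2$. We do not know whether a well-behaved system can have $M_{\MP}(x)=O(1)$.
\end{enumerate}
\end{remark}

\end{document}
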